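\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\Bs}{{\rm Bs}\,}
\newcommand{\ord}{{\rm ord}}
\newcommand{\eps}{\epsilon}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{The Noether inequality for Calabi--Yau and Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A big and nef divisor $L$ on a K3 surface satisfies $L^2=2h^0(L)-4$. On a Calabi--Yau variety of dimension $n\ge 3$ the degree no longer determines the number of sections, and one asks for the best linear inequality between them. If $|L|$ defines a generically finite map, then $L^n\ge 2h^0(L)-2n$ by Kobayashi (\cite{Kb}, Proposition~2.1). In this article we drop all assumptions on $|L|$ and determine the optimal slope in every dimension. It is $\frac{n}{n-1}$ for even $n$ and $2$ for odd $n$.

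A {\em Calabi--Yau variety} is here a complex projective variety $X$ with at worst canonical singularities, $K_X\sim 0$ and $H^1(X,\sO_X)=0$.

\begin{theorem}\label{CY}
Let $L$ be a big and nef Cartier divisor on a Calabi--Yau variety $X$ of dimension $n\ge3$, and $h=h^0(X,L)$.
\begin{enumerate}
\item If $n$ is even, then
\[L^n\ \ge\ 2+\frac{n}{n-1}\,(h-n-1).\]
For every $t\ge1$, equality occurs with $X$ smooth, $L$ ample and $h=n+1+(n-1)t$.
\item If $n$ is odd, then
\[L^n\ \ge\ 2h-c(n)\]
for a constant $c(n)$ depending only on $n$. There are smooth examples with $L$ ample, $L^n=2h-2n$ and $h$ arbitrarily large.
\item The optimal constant for threefolds is $c(3)=11$. If $X$ is a smooth threefold and $L$ is ample, then either
\begin{enumerate}
\item $L^3\ge 2h-6$, or equivalently $c_2(X)\cdot L\le 4L^3+36$; or
\item $X$ is a Weierstrass fibration $f\colon X\to\PN_2$ with section $B$, and $L\sim B+f^*\sO(4)$; here $L^3=21$, $h=15$ and $c_2(X)\cdot L=138$.
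\end{enumerate}
\end{enumerate}
\end{theorem}

The method applies to anticanonical systems as well.

\begin{theorem}\label{Fano}
Let $X$ be a Gorenstein projective variety of dimension $n\ge4$ with at worst canonical singularities and $L=-K_X$ big and nef. Put $h=h^0(X,L)$.
\begin{enumerate}
\item If $n$ is odd, then $L^n\ge 2+\frac{n-1}{n-2}(h-n-1)$.
\item If $n$ is even, then $L^n\ge \frac43(h-n)-\frac13$.
\item If $n=4$, then also $L^4\ge 2h-13$.
\end{enumerate}
Each bound is attained in every dimension to which it applies.
\end{theorem}

\noindent Suppose that $L$ is ample, $h>n+1$, and equality holds in i) of either theorem. We show that $\Bs|L|$ is then an irreducible rational curve. Moreover $|L|$ maps $X$ onto a variety of minimal degree, and the general fiber is a curve of genus $\lfloor n/2\rfloor$ and $L$--degree one. For Fano threefolds with a base curve this picture is due to Iskovskikh (\cite{Is}) and Jahnke--Radloff (\cite{JR}).

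Without assumptions on $|L|$, the earlier bounds known to us have slope one and come from Fujita's $\Delta$--genus (\cite{Ft}). For smooth threefolds they give Wilson's inequality $c_2\cdot L\le10L^3$, apart from the pairs of $\Delta$--genus at most two classified by Oguiso. We refer to Kanazawa--Wilson (\cite{KW}, section~2), who mention experimental evidence for a better linear bound and prove iii)~(a) for free $|L|$. The very ample case is studied further in \cite{Kz}. Slopes below $2$ were first found by Kobayashi for threefolds of general type (\cite{Kb}), and the sharp inequality $K^3\ge\frac43p_g-\frac{10}3$ for Gorenstein minimal threefolds is due to Chen--Chen (\cite{CC}). It implies Theorem~\ref{CY}~i) for $n=4$ if $|L|$ has a member with canonical singularities. Our proofs do not require such a member. We do not determine the optimal $c(n)$ for $n\ge5$.

\section{Preliminaries}\label{prel}

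The following results will be used.

\begin{theorem}[H\"oring, \cite{Ho}; see also \cite{An}]\label{genus}
Let $A$ be a big and nef Cartier divisor on a normal projective variety $T$ of dimension $e\ge1$. Then the even integer $(K_T+(e-1)A)\cdot A^{e-1}$ is at least $-2$.
\end{theorem}

\begin{theorem}[Koll\'ar, \cite{Ko1}, 1.1 and 1.2]\label{va}
There is an integer $j=j(n)>0$ such that $jL$ is very ample for every ample Cartier divisor $L$ on a projective klt $n$--fold with $-K_X$ nef.
\end{theorem}

\begin{theorem}[Campana, \cite{Ca}/Fujino, \cite{Fn2}]\label{pos}
Let $\pi\colon T\to\PN_1$ be a fibration on a projective manifold, $(T,\Delta)$ a log smooth klt pair, and $q>0$ an integer with $q\Delta$ integral. Then $\pi_*\sO_T(q(K_{T/\PN_1}+\Delta))$ is a sum of line bundles of nonnegative degree.
\end{theorem}

\begin{theorem}[Miyaoka--Mori, \cite{MM}]\label{MM}
Let $A$ be a nef divisor and $\Gamma$ a curve with $K_T\cdot\Gamma<0$ on a projective manifold $T$. Through every point of $\Gamma$ passes a rational curve of $A$--degree at most $2\dim T\cdot(A\cdot\Gamma)/(-K_T\cdot\Gamma)$.
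\end{theorem}

\begin{theorem}[Kawamata, \cite{Ka}]\label{Kaw}
\
\begin{enumerate}
\item Let $X$ be a projective klt threefold, $(X,\Delta)$ log canonical, and $L$ an ample Cartier divisor with $L-K_X-\Delta$ ample. Then no minimal log canonical center of $(X,\Delta)$ lies in $\Bs|L|$.
\item On a Gorenstein Fano fourfold with canonical singularities, $|{-}K_X|$ contains a member with canonical singularities.
\end{enumerate}
\end{theorem}

\noindent Part ii) is \cite{Ka}, Theorem~5.2. In i), the center carries a klt pair by subadjunction (\cite{FG}). So $L$ has a nonzero section on it by \cite{Ka}, Theorem~3.1, and this section lifts to $X$ by \cite{Fn1}, Theorem~2.2.

A nondegenerate variety whose degree equals its codimension plus one is of {\em minimal degree}. If the degree is at least $3$, it is a rational normal scroll, possibly a cone, or (a cone over) the Veronese surface (\cite{EH}).

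We also need a classical remark. Let $A$ be nef on a projective manifold $T$, and assume that two general points are joined by an irreducible curve of $A$--degree at most $p$. Then
\begin{equation}\label{join}
A^{\dim T}\le p^{\dim T}.
\end{equation}
Otherwise an effective $\KQ$--divisor equivalent to $A$ has multiplicity $>p$ at a general point, and so contains all these curves through that point.

\section{The Examples}\label{examples}

We treat both theorems together by writing
\[K_X\sim rL,\quad r\in\{0,-1\},\qquad k=n-1+r .\]
Then $k\ge2$, and part i) of either theorem is the case $k$ odd.

\medskip

\noindent{\bf Examples i).} These are analogues of Kobayashi's threefolds. Let $k$ be odd, choose integers $b_1,\dots,b_{n-1}\ge0$, and put $b=\sum b_i$. Consider the toric $\PN(1^{n-1},2,k+2)$--bundle over $\PN_1$ with base coordinates $u_0,u_1$ of class $P$ and fiber coordinates $x_i,y,z$ of classes $\xi-b_iP$, $2\xi$, $(k+2)\xi$. Its nef cone is spanned by $\xi$ and $P$. Define $X$ by
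\[z^2=y^{k+2}+f(u,x),\]
where $f$ is general of class $(2k+4)\xi$. By Bertini, $f$ defines a smooth divisor in $\PN(\bigoplus\sO(b_i))$. Since $2$ and $k+2$ are coprime, $X$ misses the quotient singularities. Hence $X$ is smooth, and
\[K_X=r\xi+(b-2)P.\]
The fibers over $\PN_1$ are weighted hypersurfaces, so $H^1(\sO_X)=0$. The curve $x_1=\dots=x_{n-1}=0$ is a section on which $y$ has no zero. This gives $\xi^{n-1}P=1$ and $\xi^n=b$. For $t\ge1$ the divisor $L=\xi+tP$ is ample, with
\[L^n=b+nt,\qquad h=b+(n-1)(t+1).\]
For $r=0$ take $b=2$. For $r=-1$ take $t\in\{1,2\}$ and $b=2-t$. In both cases $L^n=2+(k+1)t$ and $h=n+1+kt$, which is equality in i).

\medskip

\noindent{\bf Examples for Theorem~\ref{CY} ii).} Let $X$ be a smooth double cover of $\PN_{n-1}\times\PN_1$ branched in bidegree $(2n,4)$, and $L$ the pullback of $\sO(1,t)$ with $t\ge1$. Then $L^n=2nt$ and $h=n(t+1)$.

\medskip

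\noindent{\bf Examples of degree $9$.} For $k$ even let $X$ be a general hypersurface of degree $6(k+1)$ in $\PN(1^3,3^{n-3},6,3k+3)$, and $L=\sO_X(3)$. The singularities are transversally of type $\frac13(1,1,1)$, hence canonical. The divisor $L$ is Cartier, $K_X\sim rL$, and
\[L^n=9,\qquad h=n+7.\]
This shows $c(3)\ge11$ and gives equality in Theorem~\ref{Fano} ii) and iii).

\medskip

\noindent{\bf Example for Theorem~\ref{CY} iii), (b).} Let $f\colon X\to\PN_2$ be a Weierstrass fibration with general coefficients of degrees $12$ and $18$. It is a smooth Calabi--Yau threefold, and the section $B$ has normal bundle $\sO(-3)$. Hence $B+f^*\sO(3)$ is nef and $f$--ample, and $L=B+f^*\sO(4)$ is ample. We find $L^3=9-36+48=21$, while $f_*\sO_X(L)=\sO(4)$ gives $h=15$.

\section{The General Setting in the Case $L^n<2(h-n)$}\label{setting}

By the Base Point Free Theorem, $L$ is the pullback of an ample Cartier divisor under a crepant birational morphism. We may therefore assume that $L$ is ample. Put $d=L^n$. Part i) of both theorems reads
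\begin{equation}\label{main}
d\ \ge\ 2+\tfrac{k+1}{k}(h-n-1).
\end{equation}
If $d\ge2(h-n)$, all our inequalities hold, and (\ref{main}) is strict for $h>n+1$. {\em For the rest of the article we assume $d<2(h-n)$.}

Let $\sigma\colon X'\to X$ be the normalized blowup of the base ideal of $|L|$. Let $\varphi\colon X'\to V$ be the Stein factorization of the map to $\PN_{h-1}$, with general fiber $F$, and let $H$ be the pullback of $\sO(1)$ to $V$. Divisors and their pullbacks are denoted by the same letter. On $X'$ we have
\[L\sim H+Z,\qquad K_{X'}\sim rL+R,\]
where $Z$ is effective and Cartier, and $R=\sum a(D)D$ is the discrepancy divisor. It is effective and supported in $Z$. Since $X'\to X\times V$ is finite, $L$ is $\varphi$--ample. Put
\[w=\dim V,\qquad e=n-w,\qquad m=H^w,\qquad \delta=d-m.\]
Let $\Gamma\subset V$ be the intersection of $w-1$ general members of $|H|$. It is a smooth irreducible curve; denote its genus by $g$. As $Z$ is effective, the numbers $s_i=L^{n-i}H^i$ satisfy
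\[d=s_0\ge s_1\ge\dots\ge s_w=m\,(L^e\cdot F).\]

\begin{lemma}\label{first}
We have $e\ge1$, $L^e\cdot F=1$, and
\begin{equation}\label{basic}
h-n\le m-g-e,\qquad \delta+2g+2e<m.
\end{equation}
In particular $m\ge3$.
\end{lemma}

\begin{proof}
Restriction to $\Gamma$ gives $h\le h^0(\Gamma,H)+w-1$. If $H|_\Gamma$ were special, Clifford's theorem would give $d\ge m\ge2(h-w)$, against our assumption. Hence $h-w\le m-g$. This implies (\ref{basic}) and $d<2m$, so $L^e\cdot F=1$. If $e=0$, then $\varphi$ is birational, and adjunction gives
\[2g-2\ge(n-1)m+rd\ge(n-1+2r)m\ge m.\]
This contradicts (\ref{basic}).
\end{proof}

\begin{lemma}\label{disc}
Let $D$ be a component of $Z$ of multiplicity $z$, and let $c$ be the codimension of $\sigma(D)$. Then $a(D)+1\le cz$.
\end{lemma}

\begin{proof}
Trivialize $L$ at the generic point of $\sigma(D)$. A basis $f_0,\dots,f_{h-1}$ of $H^0(L)$ then consists of regular functions, and we may assume $\ord_Df_0=z$. Put $t_i=f_i/f_0$. The divisor $D$ is finite over $X\times\PN_{h-1}$. After renumbering, its function field therefore has a transcendence basis $u_1,\dots,u_{n-c},t_1,\dots,t_{c-1}$ with $u_i\in\sO_{X,\sigma(D)}$. Write $du=du_1\wedge\dots\wedge du_{n-c}$. The form
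\[du\wedge df_0\wedge\dots\wedge df_{c-1}=f_0^{c-1}\,du\wedge df_0\wedge dt_1\wedge\dots\wedge dt_{c-1}\]
vanishes along $D$ to order exactly $cz-1$. It is a local section of $\omega_X$, so this order is at least $a(D)$.
\end{proof}

Since $Z\cdot L^{e-1}\cdot F=1$, exactly one component $S$ of $Z$ dominates $V$, and it has multiplicity one. Put
\[\lambda=a(S)+1\ge1,\qquad\theta=w-\lambda .\]
We study $S$ by adjunction, as is done in \cite{Is} and \cite{JR} for the exceptional divisor over the base curve of a Fano threefold.

In the following construction we allow $V$ to be replaced by a resolution, and $X'$ by the normalized graph of the map from $X$ to this resolution. Then $L$ is still $\varphi$--ample, $Z$ and $R$ are still effective, and $F$ and $\lambda$ do not change.

Let $V^\circ$ be the open set of smooth points of $V$ over which $\varphi$ is flat and the fiber is not contained in $S$. Its complement has codimension at least two. The fibers over $V^\circ$ have $L$--degree one, so they are irreducible and generically reduced. Over $V^\circ$ every vertical prime divisor is therefore a pullback, and
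\[Z=S+\varphi^*E,\qquad R=(\lambda-1)S+\varphi^*R_0\]
with effective divisors $E$ and $R_0$ on $V^\circ$. In particular $S$ and $K_{X'}$ are Cartier there.

Let $C\subset V$ be an irreducible curve which is the intersection of $w-1$ general members of free linear systems. Then $C$ is smooth and lies in $V^\circ$; let $N_C$ be its normal bundle. The variety $Y=\varphi^{-1}(C)$ is normal of dimension $e+1$. The Cartier divisor $S_C=S|_Y$ is prime, since it contains no fiber and its general fiber has degree one. Define
\[\alpha_C=L^e\cdot S_C,\qquad\gamma_C=(K_Y+S_C+(e-1)L)\cdot L^{e-1}\cdot S_C .\]
From $S\sim L-H-E$ and $K_Y+S_C\sim rL+\lambda S+R_0+\det N_C$ we obtain
\begin{align}
L^{e+1}\cdot Y&=\alpha_C+(H+E)\cdot C,\label{vol}\\
\gamma_C&=(k-\theta)\alpha_C+\deg N_C+(R_0-\lambda H-\lambda E)\cdot C.\label{adj}
\end{align}
Here we used $r+\lambda+e-1=k-\theta$.

\begin{lemma}\label{gamma}
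With $j$ as in Theorem~\ref{va} we have
\[|\gamma_C-(2g(C)-2)|\le2j^n\alpha_C\qquad\mbox{and}\qquad\gamma_C\ge-2 .\]
If $e=1$, then $\gamma_C=2g(C)-2$.
\end{lemma}

\begin{proof}
For $e=1$ the map $S_C\to C$ is finite and birational, hence an isomorphism. Let $e\ge2$. Cutting with $e-1$ general members of $|jL|$ gives a normal surface in $Y$. On it $S_C$ induces a reduced Cartier curve $Q$, finite of degree $\nu=j^{e-1}$ over $C$. By adjunction
\[-2\chi(\sO_Q)=\nu\big(\gamma_C+(e-1)(j-1)\alpha_C\big).\]
The Hurwitz formula on the normalization gives $-2\chi(\sO_Q)\ge\nu(2g(C)-2)$.

The general fiber of $S_C$ has degree one, so it maps birationally onto its image in $X$. A general pencil in $|jL|$ is therefore free on $Q$ and separates the points of a general fiber of $Q\to C$. It maps $Q$ finitely and birationally onto a curve $\bar Q\subset C\times\PN_1$, of degree $\nu$ over $C$ and $j^e\alpha_C$ over $\PN_1$. Hence
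\[-2\chi(\sO_Q)\le-2\chi(\sO_{\bar Q})=\nu(2g(C)-2)+2(\nu-1)j^e\alpha_C .\]
This proves the first inequality, and also the second if $\alpha_C=0$. If $\alpha_C>0$, then $L$ is big and nef on the normalization of $S_C$. There $K_Y+S_C$ is the canonical divisor plus the conductor, and Theorem~\ref{genus} applies.
\end{proof}

We now return to the original $V$ and take $C=\Gamma$. Write $\alpha=\alpha_\Gamma$, $\gamma=\gamma_\Gamma$, $\eps=E\cdot\Gamma$ and $\rho=R_0\cdot\Gamma$.

\begin{proposition}\label{theta}
We have $\theta\ge0$, the number $k-\theta$ is odd and positive, and
\begin{equation}\label{key}
\gamma=(k-\theta)\alpha+(\theta-1)m-\lambda\eps+\rho,\qquad 0\le\rho\le w\eps,\qquad\alpha+\eps\le\delta .
\end{equation}
\end{proposition}

\begin{proof}
The equation is (\ref{adj}) with $\deg N_\Gamma=(w-1)m$. By (\ref{vol}) we have $m+\alpha+\eps=s_{w-1}\le d$. A vertical component of $Z$ over $V^\circ$ contains a fiber, so its image in $X$ has codimension at most $w$. Lemma~\ref{disc} gives $R_0\le wE$.

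On $F$ we have $K_F\sim(r+\lambda-1)L$. Therefore $(K_F+(e-1)L)\cdot L^{e-1}=k-\theta-1$ is even. Also $k-\theta=r+\lambda+e-1\ge0$.

Finally $\dim\sigma(S)\ge e-1$, so $\lambda\le w+1$ by Lemma~\ref{disc}. If $\lambda=w+1$, then $\dim\sigma(S)=e-1$ and hence $\alpha=0$. Then (\ref{key}) gives $\gamma\le-2m$, contradicting Lemma~\ref{gamma}.
\end{proof}

\begin{lemma}\label{lines}
Let $w\ge2$, and let $G$ be the general fiber of a fibration from a resolution of $V$ to $\PN_1$. If $\theta>0$, then $L^{e+1}H^{w-2}G\ge2$.
\end{lemma}

\begin{proof}
Let $C$ be the intersection of $G$ with $w-2$ general members of $|H|$. It is irreducible and $H\cdot C\ge1$. Suppose the claim fails. Then (\ref{vol}) gives $H\cdot C=1$ and $\alpha_C=E\cdot C=0$. As $H$ is free, $C\simeq\PN_1$, and $\deg N_C=w-2$. By Lemma~\ref{gamma} and (\ref{adj}),
\[-2=\gamma_C=w-2+R_0\cdot C-\lambda\ge\theta-2.\qedhere\]
\end{proof}

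Every resolution of $V$ has irregularity zero, because $H^1(\sO_X)=0$. By Kawamata--Viehweg vanishing the same is true for its general sections by members of $|H|$, down to a surface. Hence $h=h^0(\Gamma,H)+w-1$. For $g=0$ this gives $h=m+w$. In that case $V$ maps birationally onto a variety of minimal degree. Such a variety is normal, so it is isomorphic to $V$.

\section{The Case $\theta=0$}

\begin{proposition}\label{zero}
If $\theta=0$, then $k$ is odd and (\ref{main}) holds. In the case of equality, $V$ is a variety of minimal degree, $F$ is a curve of genus $\frac{k+1}2$, and $\Bs|L|$ is an irreducible rational curve.
\end{proposition}

\begin{proof}
By Proposition~\ref{theta}, $k$ is odd. Since $\lambda=w$, (\ref{key}) and Lemma~\ref{gamma} give $-2\le\gamma\le k\alpha-m$. Together with (\ref{basic}),
\[d-2\ \ge\ m-2+\alpha+\eps\ \ge\ \tfrac{k+1}k(m-2)\ \ge\ \tfrac{k+1}{k}\big(h-n-1+g+(e-1)\big).\]
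This proves (\ref{main}). Equality forces $g=\eps=0$, $e=1$ and $s_0=\dots=s_{n-2}$. Then $V$ has minimal degree and $\deg K_F=k-1$.

Let $D$ be a component of $Z$ with $\dim\sigma(D)=q$. As $H$ is $\sigma$--ample, $L^qH^{n-1-q}D>0$, so $s_{n-1-q}>s_{n-q}$. Hence $q\le1$, and $D$ meets $\varphi^{-1}(\Gamma)$. Since $\eps=0$, we get $D=S$. Finally $\alpha=\frac{m-2}k>0$, so $\Bs|L|=\sigma(S)$ is a curve dominated by $S_\Gamma\simeq\PN_1$.
\end{proof}

\section{The Case $\theta>0$}

Here $w\ge2$. Let $\Sigma$ be the intersection of $w-2$ general members of $|H|$ on a resolution of $V$. This smooth surface contains $\Gamma$ as a member of $|H|$, and by (\ref{basic})
\[-K_\Sigma\cdot\Gamma=m-2g+2>0 .\]
Its irregularity is zero, so $\Sigma$ is rational. We include the short proof of the following bound.

\begin{lemma}[Hartshorne, \cite{Ha}]\label{Har}
If $g\ge1$, then $m\le4g+5$, with equality only for $g=1$, $m=9$.
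\end{lemma}

\begin{proof}
Successively contract the $(-1)$--curves disjoint from $\Gamma$. We have $h^0(K_\Sigma+\Gamma)=g>0$. A curve on which $K_\Sigma+\Gamma$ is negative would therefore be a $(-1)$--curve disjoint from $\Gamma$. So $K_\Sigma+\Gamma$ is nef, and
\[0\le(K_\Sigma+\Gamma)^2=K_\Sigma^2+4g-4-m\le4g+5-m .\]
In the case of equality $\Gamma$ is a cubic in $\PN_2$.
\end{proof}

\begin{proposition}\label{positive}
If $\theta>0$, then $3d\ge4(h-n)-1$. If moreover $k$ is odd, then $3d>4(h-n)+2$, and (\ref{main}) is strict.
\end{proposition}

\begin{proof}
First suppose $\delta=0$. Then $\alpha=\eps=\rho=0$, so $2g-2=\gamma=(\theta-1)m$. Since $2g<m$, we get $\theta=g=1$, and $k$ is even. Thus $\delta\ge1$ if $g=0$ or if $k$ is odd.

\smallskip

1.)~Let $g\ge1$. By (\ref{basic}) and Lemma~\ref{Har}, $4(h-n)\le3m+5-4e$. Hence
\[3d\ge4(h-n)-1+3\delta+4(e-1).\]
For odd $k$ this gives $3d\ge4(h-n)+2$. Equality requires $e=\delta=g=1$ and $m=9$, and the surface obtained in Lemma~\ref{Har} is $\PN_2$. Suppose this happens. As $\theta\ge2$, (\ref{key}) gives $0=\gamma\ge9-\lambda\eps$, so $\eps=1$ and $\lambda\ge9$. In particular $w\ge11$ and $s_{w-1}=d=10$. The divisor $E$ is prime, of $H$--degree one.

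We exclude this case. Since $s_0=\dots=s_{n-2}$, the last paragraph of the proof of Proposition~\ref{zero} shows that all components of $Z$ have images of dimension at most one, and meet $\varphi^{-1}(\Gamma)$. So $Z=S+D$, where $D$ lies over $E$. From $\alpha=0$ we see that $\sigma(S)$ is a point. The curve $\sigma(D)$ has $L$--degree one, and $D$ is birational to $\sigma(D)\times E$. Cut $X$ by a general very ample divisor $T$, with preimage $T'$ in $X'$. Near a point $x\in T\cap\sigma(D)$, the divisor $Z$ restricts to the fiber $D_x\subset T'$, which is Cartier, prime, and polarized by $H\sim-D_x$ with $H^{n-2}\cdot D_x=1$. The free system $|H|$ maps $D_x$ isomorphically onto $\PN_{n-2}$. Adjunction gives $a(D)=n-2=w-1$. Hence $\rho=w-1>\lambda$, and (\ref{key}) gives $\gamma>0$, a contradiction.

\smallskip

2.)~Let $V$ be (a cone over) the Veronese surface. Then $m=4$, $d\ge5$ and $h-n\le3$, so $3d>4(h-n)+2$.

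\smallskip

3.)~Let $V$ be a scroll. Resolve it by a projective bundle over $\PN_1$ with fiber $G$. By Lemma~\ref{lines}, $v=L^{e+1}H^{w-2}G\ge2$. Consider the form $\langle A,B\rangle=A\cdot B\cdot L^eH^{w-2}$ on a resolution of the graph. By the Hodge index theorem it has at most one positive eigenvalue. We have $\langle G,G\rangle=0$, $\langle H,G\rangle=1$ and $\langle L-vH,G\rangle=0$. Therefore
\[0\ge\langle L-vH,L-vH\rangle=s_{w-2}-2vs_{w-1}+v^2m\ge v^2m-(2v-1)s_{w-1}.\]
It follows that $d\ge\frac{v^2}{2v-1}m\ge\frac43m\ge\frac43(h-n+1)$.

\smallskip

The inequality $3d>4(h-n)+2$ means $d>2+\frac43(h-n-1)$. For $k\ge3$ it implies that (\ref{main}) is strict.
\end{proof}

Propositions~\ref{zero} and~\ref{positive} prove part i) of both theorems, the description of the case of equality, and Theorem~\ref{Fano} ii).

\section{The Case $X$ Calabi--Yau of Odd Dimension}

In this section $r=0$ and $n$ is odd. Then $k$ is even, so $\theta$ is odd and positive. A number is called {\em bounded} if it has an upper bound depending only on $n$. Theorem~\ref{CY} ii) amounts to the following.

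\begin{proposition}\label{odd}
The number $2h-d$ is bounded.
\end{proposition}

Since $h\le m+n$, we may assume that $m$ is larger than any given bounded number. We first find a pencil of bounded degree, and then estimate $d$ and $h$ along it.

\begin{lemma}\label{pencil}
If $m$ is sufficiently large in terms of $n$, then some resolution $V'$ of $V$ has a fibration over $\PN_1$ whose general fiber $G$ has bounded degree $H^{w-1}G$.
\end{lemma}

\begin{proof}
1.)~Put $\beta=2j^n+n$ and $u=m-2g$. By (\ref{key}), Lemma~\ref{gamma} and (\ref{basic}),
\[|(2-\theta)m-u-2|=|2g-2-(\theta-1)m|\le\beta\delta\le\beta u .\]
As $\theta$ is odd, $|2-\theta|\ge1$, and hence $m\le(\beta+3)u$. Recall that $-K_\Sigma\cdot\Gamma=u+2$. By Theorem~\ref{MM}, $\Sigma$ is covered by rational curves of $H$--degree at most $p=4(\beta+3)$.

Let $V'$ be the resolution containing $\Sigma$. Choose $\Sigma$ very general, and such a curve $f\colon\PN_1\to\Sigma$ through a very general point. It is free on both $\Sigma$ and $V'$ (\cite{Ko2}, II.3.11), and has positive $H$--degree. The conormal bundle of $\Sigma$ is a sum of copies of $\sO(-H)$, so
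\[h^0(f^*\Omega_{V'})\le h^0(f^*\Omega_\Sigma)\le1 .\]

2.)~Assume $m>(2p)^n$. By (\ref{join}), $V'$ has no very free rational curve of degree at most $2p$. So $h^0(f^*\Omega_{V'})=1$. This persists on an irreducible open neighborhood $\mathcal H$ of $f$ in ${\rm Hom}(\PN_1,V')$ consisting of free curves. For every member of $\mathcal H$, the ample part of the pullback of $T_{V'}$ has corank one. It is the kernel of the unique section, up to scalars, of the pullback of $\Omega_{V'}$.

Suppose two members of $\mathcal H$ pass through a point $x$ and define different hyperplanes in $T_xV'$. Glue them at $x$. On the resulting nodal curve $\Omega_{V'}$ has no nonzero section. A smoothing (\cite{Ko2}, II.7.6) is then very free of degree at most $2p$, which is impossible. The hyperplanes therefore descend along the smooth evaluation map $\PN_1\times\mathcal H\to V'$. They form a corank one distribution on its open image, tangent to the curves in $\mathcal H$.

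The members of $\mathcal H$ sending $0$ to a fixed point $x$ form a smooth scheme, with tangent space $H^0(f^*T_{V'}(-1))$ at $f$. The differential of evaluation at $\infty$ has as image the hyperplane at $f(\infty)$. These curves thus sweep out algebraic hypersurfaces tangent to the distribution. So the distribution is a foliation with algebraic leaves, and two general points of a general leaf are joined by a curve of degree at most $p$.

After blowing up $V'$, the closures of the general leaves are the fibers $G$ of a fibration over a curve. This curve is $\PN_1$, as $V'$ has irregularity zero. By (\ref{join}), $H^{w-1}G\le p^{w-1}$.
\end{proof}

\begin{lemma}\label{volume}
Let $\pi\colon\tilde X\to\PN_1$ be a fibration on a resolution of $X$, with general fiber $G$. Assume that $v=L^{n-1}G$ is bounded and that $|L-tG|\ne\emptyset$ for an integer $t\ge0$. Then $d\ge nv(t-c)$ for a bounded number $c$.
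\end{lemma}

\begin{proof}
Take $D\in|L-tG|$, and write $K_{\tilde X}\sim R$ with $R$ effective and exceptional. We may assume that $D+R$ has simple normal crossing support.

Embed $X$ by $|jL|$. Then $G$ maps birationally onto a variety $\bar G$ of bounded degree $j^{n-1}v$, which spans a linear space of bounded dimension. The divisor $jD|_G$ is the pullback of a hyperplane section of $\bar G$. Such varieties, together with a hyperplane section, are parametrized by a scheme of finite type depending only on $n$. Stratifying it and resolving in families, we find a resolution $G^\sharp$ of $\bar G$ on which the hyperplane section has simple normal crossing support and bounded multiplicities. Let $\tau>0$ be the reciprocal of a bounded integer larger than these multiplicities. Then $G^\sharp$ with $\tau$ times this section is klt.

The divisor $R|_G$ is the divisor of a holomorphic $(n-1)$--form on $G$, and this form is holomorphic on $G^\sharp$ as well. The discrepancy over $G^\sharp$ of a prime divisor on $G$ is therefore at most its coefficient in $R|_G$. Consequently all coefficients of $(\tau D-R)|_G$ are less than one.

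Let $\Delta$ be the horizontal part of the positive part of $\tau D-R$. Then $(\tilde X,\Delta)$ is klt, and
\[\Delta\le\tau D,\qquad(R+\Delta)|_G\ge\tau D|_G\sim_\KQ\tau L|_G .\]
For divisible $q$ consider $\pi_*\sO(q(R+\Delta+\tau tG))$. Its rank is at least $h^0(G,q\tau L)$. By Theorem~\ref{pos} its summands have degree at least $q(\tau t-2)$. Its sections inject into $H^0(\tilde X,qR+q\tau L)=H^0(X,q\tau L)$. Hence
\[h^0(X,q\tau L)\ge q(\tau t-2)\,h^0(G,q\tau L).\]
Comparing leading terms in $q$ gives $d\ge nv(t-2/\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{odd}]
Take $V'$ and $G$ from Lemma~\ref{pencil}, and put $p'=H^{w-1}G$. Pull the fibration back to $\pi\colon\tilde X\to\PN_1$ on a resolution of the graph, and let $v=L^{n-1}G$.

By Siu's criterion (\cite{La}, 2.2.15), $H-sG$ is big on $V'$ for $0\le s<m/(wp')$. Then $L-sG$ is pseudoeffective, so $d\ge sv$. As $d<2m$, the number $v\le2wp'$ is bounded. On the other hand
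\[v\ge L^{e+1}H^{w-2}G\ge p',\]
and $v\ge2$ by Lemma~\ref{lines}.

Let $t$ be the largest degree of a summand of $\pi_*\sO(L)$, so that $|L-tG|\ne\emptyset$. The number of summands of nonnegative degree is the rank of the restriction of $H^0(L)$ to $G$. The image of $G$ in $\PN_{h-1}$ has dimension $w-1$ and degree at most $p'$. This rank is therefore at most $p'+w-1\le v+n-2$. Since $(n-2)(v-2)\ge0$, Lemma~\ref{volume} gives
\[2h\le2(v+n-2)(t+1)\le nv(t+1)\le d+nv(c+1).\qedhere\]
\end{proof}

\section{The Case $X$ a Calabi--Yau Threefold}

Now $n=3$ and $r=0$. As $\theta$ is odd and $\theta\le w-1\le1$, we have $w=2$ and $e=\lambda=\theta=1$. So $F$ is an elliptic curve, and (\ref{key}) becomes
\begin{equation}\label{three}
2g-2=\alpha-\eps+\rho\le\alpha+\eps\le\delta .
\end{equation}
To see that $g\ge1$ we use Kawamata's nonvanishing theorem. H\"oring and Secci apply it for a similar purpose to smooth fixed divisors (\cite{HS}, section~3).

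\begin{lemma}\label{places}
Every prime divisor $D\ne S$ over $X$ satisfies $\ord_DZ\le a(D)$.
\end{lemma}

\begin{proof}
Suppose $\ord_DZ\ge a(D)+1$. The center of $D$ on $X'$ lies in $Z$ and is not $S$, so it does not dominate $V$. Choose an effective $\KQ$--divisor $\Theta\sim_\KQ H$ on $V$ containing its image, and let $\Theta'$ be half of a general member of $|2H|$. For small rational $\eta>0$,
\[Z+\eta\Theta+(1-\eta)\Theta'\]
is the pullback of an effective divisor $\Delta\sim_\KQ L$ on $X$. The pair $(X,\Delta)$ is klt outside $\Bs|L|$, while $D$ has discrepancy less than $-1$. Its log canonical threshold $t$ is thus less than one, and all log canonical centers of $(X,t\Delta)$ lie in $\Bs|L|$. This contradicts Theorem~\ref{Kaw} i).
\end{proof}

In particular $R_0\ge E$, and (\ref{three}) gives
\begin{equation}\label{galpha}
2g-2\ge\alpha\ge0 .
\end{equation}

\begin{proposition}\label{eleven}
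We have $d\ge2h-11$.
\end{proposition}

\begin{proof}
By (\ref{galpha}), Lemma~\ref{Har} applies. With (\ref{basic}) and (\ref{three}) it gives
\[2(h-3)-d\le m-2g-2-\delta\le m-4g\le5.\qedhere\]
\end{proof}

Theorem~\ref{Fano} iii) follows. Indeed, on the anticanonical model of the fourfold, the divisor in Theorem~\ref{Kaw} ii) is a Calabi--Yau threefold. The restriction of $L$ to it has the same degree and $h-1$ sections.

\begin{proposition}\label{smooth}
If $X$ is smooth, then $(X,L)$ is as in Theorem~\ref{CY} iii), (b).
\end{proposition}

\begin{proof}
Since $a(S)=0$, the image $B=\sigma(S)$ is a divisor. It is birational to $V$, hence rational. By Lemma~\ref{places} the pair $(X,B)$ is plt, so $B$ is normal with at worst Du Val singularities. Put $N=L-B$. Then $\sigma$ is also the normalized blowup of the base ideal of $|N|$.

\smallskip

1.)~We claim that $N$ is nef. Let $D\ne S$ be a component of $Z$. It is vertical, and it is $\sigma$--exceptional by Lemma~\ref{places}. As $D$ is finite over $X\times V$, both $\varphi(D)$ and $\sigma(D)$ are curves, and $\sigma(D)\subset\Bs|N|$. If $\sigma(D)$ were contained in $B$, the base ideal of $|L|$ would have order at least two along it. Its blowup would then contradict Lemma~\ref{places}. Hence
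\[\sigma^*B=S,\qquad\sigma^*N\sim H+(Z-S),\]
and $\Bs|N|$ is the union of the curves $\sigma(D)$. Each of them is the image of a fiber of $\varphi$ over $V^\circ$, on which $L-S$ has degree zero. This proves the claim.

\smallskip

2.)~Put $A=L|_B$ and $M=N|_B$, so that $K_B=A-M$. Since $Z-S$ is effective, Cartier and exceptional, the projection formula gives
\[A\cdot M=L\cdot H\cdot S=\alpha,\qquad M^2=N\cdot H\cdot S\ge H^2\cdot S=m .\]
Moreover $\delta=L^2Z+LHZ\ge A^2+\alpha$. By (\ref{basic}) and (\ref{galpha}) we get $M^2\ge A^2+2\alpha+5$, that is,
\[K_B^2\ge2A^2+5 .\]
Now $K_B^2\le9$, with equality only for $\PN_2$, where $A^2\ne2$. Hence $A^2=1$. The Hodge index theorem gives $\alpha^2\ge M^2\ge2\alpha+6$, so $\alpha\ge4$. As $A-K_B=M$ is big and nef, $h^0(A)=1+\frac\alpha2\ge3$. Thus $(B,A)$ has degree one and $\Delta$--genus zero, and is $(\PN_2,\sO(1))$ by \cite{Ft}. Then $M=\sO(4)$.

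\smallskip

3.)~The divisor $N$ is effective and nef, hence semiample by log abundance (\cite{KMM}). It is trivial on the curves $\sigma(F)$ and ample on $B$. So it defines a fibration $f$ onto a normal surface, with general fiber $\sigma(F)$. The restriction of $f$ to $B$ is finite and birational, hence an isomorphism. The section $B$ is $f$--ample, because $L$ is ample, and it meets every fiber in one point. Therefore all fibers are curves and $f$ is flat. Having $L$--degree one, the fibers are integral. So $f\colon X\to\PN_2$ is a Weierstrass fibration. A member of $|N|$ is vertical, hence a pullback, and $N\sim f^*\sO(4)$.
\end{proof}

Recall that we assumed $d<2h-6$. On a smooth threefold, Riemann--Roch and Kodaira vanishing give $h=\frac16L^3+\frac1{12}c_2(X)\cdot L$. This shows the equivalence in Theorem~\ref{CY} iii), (a), and completes the proof of the theorem.

\begin{thebibliography}{KMM}

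\bibitem[An]{An} M. Andreatta: Minimal model program with scaling and adjunction theory. arXiv:1107.4878.

\bibitem[Ca]{Ca} F. Campana: Orbifolds, special varieties and classification theory. Ann. Inst. Fourier 54 (2004).

\bibitem[CC]{CC} J. A. Chen, M. Chen: The Noether inequality for Gorenstein minimal 3--folds. Comm. Anal. Geom. 23 (2015).

\bibitem[EH]{EH} D. Eisenbud, J. Harris: On varieties of minimal degree (a centennial account). Proc. Sympos. Pure Math. 46 (1987).

\bibitem[FG]{FG} O. Fujino, Y. Gongyo: On canonical bundle formulas and subadjunctions. Michigan Math. J. 61 (2012).

\bibitem[Fn1]{Fn1} O. Fujino: Non-vanishing theorem for log canonical pairs. J. Algebraic Geom. 20 (2011).

\bibitem[Fn2]{Fn2} O. Fujino: Notes on the weak positivity theorems. Adv. Stud. Pure Math. 74 (2017).

\bibitem[Ft]{Ft} T. Fujita: Classification theories of polarized varieties. Cambridge Univ. Press, 1990.

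\bibitem[Ha]{Ha} R. Hartshorne: Curves with high self-intersection on algebraic surfaces. Publ. Math. IH\'ES 36 (1969).

\bibitem[Ho]{Ho} A. H\"oring: The sectional genus of quasi-polarised varieties. Arch. Math. 95 (2010).

\bibitem[HS]{HS} A. H\"oring, S. A. Secci: Classification of Fano fourfolds with large anticanonical base locus. arXiv:2510.21216.

\bibitem[Is]{Is} V. A. Iskovskikh: Fano 3--folds I. Math. USSR Izv. 11 (1977).

\bibitem[JR]{JR} P. Jahnke, I. Radloff: Gorenstein Fano threefolds with base points in the anticanonical system. Compos. Math. 142 (2006).

\bibitem[Ka]{Ka} Y. Kawamata: On effective non-vanishing and base-point-freeness. Asian J. Math. 4 (2000).

\bibitem[Kb]{Kb} M. Kobayashi: On Noether's inequality for threefolds. J. Math. Soc. Japan 44 (1992).

\bibitem[KMM]{KMM} S. Keel, K. Matsuki, J. McKernan: Log abundance theorem for threefolds. Duke Math. J. 75 (1994); corrections, ibid. 122 (2004).

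\bibitem[Ko1]{Ko1} J. Koll\'ar: Effective base point freeness. Math. Ann. 296 (1993).

\bibitem[Ko2]{Ko2} J. Koll\'ar: Rational curves on algebraic varieties. Springer, 1996.

\bibitem[KW]{KW} A. Kanazawa, P. M. H. Wilson: Trilinear forms and Chern classes of Calabi--Yau threefolds. Osaka J. Math. 51 (2014).

\bibitem[Kz]{Kz} A. Kanazawa: Chern bounds and tangent geometry of polarized Calabi--Yau threefolds. arXiv:2609.17513.

\bibitem[La]{La} R. Lazarsfeld: Positivity in algebraic geometry I. Springer, 2004.

\bibitem[MM]{MM} Y. Miyaoka, S. Mori: A numerical criterion for uniruledness. Ann. of Math. 124 (1986).

\end{thebibliography}

\end{document}
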